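\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Qp{\mathbb{Q}^+}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Rc{\mathbb{R}_c}
\newcommand\Rd{\mathbb{R}_d}
\newcommand\C{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Extending Functions to the Cauchy Completion\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilbert showed that the higher inductive-inductive Cauchy completion is a monad on premetric spaces with Lipschitz functions. We replace the Lipschitz condition by the mere existence of a modulus at each point of the completion. The proof uses no choice, and classically these are all the functions that extend continuously.

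The modulus cannot be dropped, even for uniformly continuous functions. In a sheaf model we construct a uniformly continuous function $\Q\to\Q$ with no continuous extension $\Rc\to\Rc$ to the Cauchy reals. The missing value has semi-decidable cuts, so the Cauchy reals can differ from the Dedekind reals over the Sierpinski space. A second model shows that no choice of reals can be proved both to admit all such extensions and to keep Gilbert's semi-decidable comparison with rationals.

Finally, we show that every nonzero ordinal is, in some sheaf model, the exact number of times that limits must be added to the rationals to reach the Cauchy reals.
\end{abstract}

\section{Introduction}

A function on a completion is usually obtained by defining it on the original space and passing to the limit. Classically this works for every uniformly continuous function, and more generally for every function that preserves Cauchy sequences. Without countable choice there are two difficulties, both exhibited by Lubarsky \cite{Lubarsky}. A Cauchy sequence may have no modulus, and the limits of rational sequences that do have one may fail to form a Cauchy complete space.

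The HoTT book \cite{HoTT} avoids the second difficulty by defining the Cauchy reals $\Rc$ as a higher inductive-inductive type. Booij \cite{Booij} identified $\Rc$ with the reals of Escard\'o and Simpson \cite{ES}: the least Cauchy complete subset of the Dedekind reals $\Rd$ that contains $\Q$. Gilbert \cite{Gilbert} defined the completion $\C T$ of any premetric space $T$ and proved that $\C$ is an idempotent monad for Lipschitz functions. He also showed that $x<r$ is semi-decidable for $x:\Rc$ and $r:\Q$. The recent formalisation by Brough \cite{Brough} is likewise based on Lipschitz extension.

For setoids, O'Connor \cite{OConnor07} has a completion monad on prelength spaces and functions with a given modulus of uniform continuity. He later observed, following Richman \cite{Richman}, that the prelength property is not needed \cite{OConnor08}. One therefore expects $\C$ to act on functions with a uniform modulus. The statement one would most like is that $\C$ is a monad for \emph{all} uniformly continuous functions. Lubarsky's results do not decide this, since they concern a single round of adding limits and $\Rc$ is closed under any number of rounds.

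Section~\ref{sec:premetric} fixes the notions of continuity. In Section~\ref{sec:completion} we prove an extension theorem that needs only a modulus at each point, with no uniformity and no way of choosing the moduli (Theorem~\ref{thm:extend}), and we obtain the corresponding monad (Theorem~\ref{thm:monad}). We also characterise the codomains for which no modulus is needed.

After setting up sheaf models in Section~\ref{sec:models}, we show in Section~\ref{sec:counter} that the statement for all uniformly continuous functions is independent of homotopy type theory. It can fail for a function $\Q\to\Q$ (Theorem~\ref{thm:counter}). The same example refutes the converse of Gilbert's semi-decidability result. Moreover, enlarging the reals so as to repair the failure can destroy semi-decidability (Theorem~\ref{thm:nogo}).

Section~\ref{sec:iterate} counts the rounds. Lubarsky showed that one may not suffice. We show that every nonzero ordinal occurs as the exact number required (Theorem~\ref{thm:length}).

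The proofs have not been checked in a proof assistant.

\section{Premetric spaces}\label{sec:premetric}

In this section and the next we work in the type theory of \cite{Gilbert}, whose results we cite with the numbering of the arXiv preprint. Existence always means mere existence. The letters $\varepsilon,\delta,\kappa,\theta,\rho$ range over $\Qp$.

\begin{definition}[Premetric space \cite{Gilbert}]
A premetric space is a type with mere relations $\approx_\varepsilon$ that are reflexive, symmetric, and
\begin{itemize}
\item separated: $(\forall\varepsilon,\ x\approx_\varepsilon y)\to x=y$;
\item triangular: $x\approx_\varepsilon y\to y\approx_\delta z\to x\approx_{\varepsilon+\delta}z$;
\item rounded: $x\approx_\varepsilon y\leftrightarrow\exists\delta<\varepsilon,\ x\approx_\delta y$.
\end{itemize}
An \emph{approximation} is a family $(x_\varepsilon)$ with $x_\varepsilon\approx_{\varepsilon+\delta}x_\delta$ for all $\varepsilon,\delta$. It has \emph{limit} $l$ if $x_\varepsilon\approx_{\varepsilon+\delta}l$ for all $\varepsilon,\delta$. The space is \emph{Cauchy complete} if all approximations have limits.
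\end{definition}

Premetric spaces are sets, and limits are unique. By a \emph{Cauchy sequence} we mean a sequence with $\forall\varepsilon\,\exists N\,\forall m,n\ge N,\ a_m\approx_\varepsilon a_n$. It \emph{converges} to $a$ if $\forall\varepsilon\,\exists N\,\forall n\ge N,\ a_n\approx_\varepsilon a$. Neither notion includes a modulus.

\subsection{Continuity notions}

\begin{definition}
A function $f$ between premetric spaces is
\begin{itemize}
\item \emph{continuous} if $\forall x\,\forall\varepsilon\,\exists\delta\,\forall y,\ x\approx_\delta y\to fx\approx_\varepsilon fy$;
\item \emph{modulated} if $\forall x\,\exists(\mu:\Qp\to\Qp)\,\forall\varepsilon\,\forall y,\ x\approx_{\mu(\varepsilon)}y\to fx\approx_\varepsilon fy$;
\item \emph{uniformly continuous} if $\forall\varepsilon\,\exists\delta\,\forall x\,y,\ x\approx_\delta y\to fx\approx_\varepsilon fy$.
\end{itemize}
A \emph{uniform modulus} for $f$ is a single $\mu$ that works for every $x$ in the second condition.
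\end{definition}

Modulated functions are continuous. They are closed under composition, since moduli compose.

\subsection{Generating subspaces}

We regard a function $T\to X$ that preserves and reflects each $\approx_\varepsilon$ as the inclusion of a subspace.

\begin{definition}[Generation]
A subspace $T$ \emph{generates} $X$ if the following induction principle holds. A mere predicate $P$ is true on all of $X$ provided that it is true on $T$, and that $P(l)$ holds whenever $l$ is the limit of an approximation $x$ with $\forall\varepsilon,\ P(x_\varepsilon)$.
\end{definition}

\begin{lemma}\label{lem:generate}
Let $T$ generate $X$.
\begin{enumerate}
\item $T$ is dense: $\forall(x:X)\,\forall\varepsilon\,\exists(t:T),\ t\approx_\varepsilon x$.
\item If $T'$ generates $X'$, then $T\times T'$ generates $X\times X'$ with componentwise closeness.
\item If $U\subseteq X$ contains a ball around each of its points, then $T\cap U$ generates $U$.
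\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction. If $l$ is the limit of $x$, take $t\approx_{\varepsilon/2}x_{\varepsilon/4}\approx_{\varepsilon/2}l$.

(2) Prove $P(x,t')$ by induction on $x$ for fixed $t':T'$. Then prove $P(x,x')$ by induction on $x'$ for fixed $x$.

(3) Prove $x\in U\to P(x)$ by induction. Suppose $l\in U$ is the limit of $x$ and the $\rho$-ball around $l$ lies in $U$. Then $\varepsilon\mapsto x_{\min(\varepsilon,\rho/2)}$ is an approximation in $U$ with limit $l$.
\end{proof}

\section{Cauchy completion}\label{sec:completion}

We need the following facts from \cite[Section 3]{Gilbert}. The completion $\C T$ is a Cauchy complete premetric space, and $\eta:T\to\C T$ makes $T$ a subspace. This subspace generates $\C T$, by simple $\C$-induction. If $T$ is Cauchy complete then $\eta$ is an equivalence. The Cauchy reals are $\Rc\coloneqq\C\Q$.

\subsection{Extension of functions}

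Let $T$ generate $X$, let $A$ be a premetric space, and let $f:T\to A$. Lipschitz extension is defined in \cite{Gilbert} by mutual recursion, which requires a global relation between distances in the domain and in the codomain. Instead we specify the value at a point by a property that determines it, and prove by induction that it exists. Gilbert builds his semi-decision procedure in the same way.

\begin{definition}
For $x:X$, write $O(x,\delta,\varepsilon)$ for
\[ \forall t\,t':T,\quad t\approx_\delta x\to t'\approx_\delta x\to ft\approx_\varepsilon ft'. \]
We say that $f$ is \emph{Cauchy at $x$} if $\forall\varepsilon\,\exists\delta,\ O(x,\delta,\varepsilon)$, and \emph{regular at $x$} if $\exists\mu\,\forall\varepsilon,\ O(x,\mu(\varepsilon),\varepsilon)$. An element $a:A$ is a \emph{value of $f$ at $x$} if
\[ \forall\varepsilon\,\exists\delta\,\forall t:T,\quad t\approx_\delta x\to ft\approx_\varepsilon a. \]
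\end{definition}

By density and separatedness there is at most one value at $x$, so the type of values at $x$ is a proposition. If $f$ is Cauchy at $t:T$, then $ft$ is its value there. If $g:X\to A$ is a continuous extension of $f$, then $gx$ is the value at $x$ and $f$ is Cauchy at $x$. In particular continuous extensions are unique.

\begin{lemma}\label{lem:value}
Suppose that $O(x,\delta,\varepsilon)$ holds, that $y\approx_\delta x$, and that $b$ is the value of $f$ at $y$. Then $ft\approx_{2\varepsilon}b$ for all $t\approx_\delta x$. Hence the values at any two points $\delta$-close to $x$ are $4\varepsilon$-close.
\end{lemma}
\begin{proof}
Take $\delta'<\delta$ with $y\approx_{\delta'}x$. By density there is $t'\approx_{\delta-\delta'}y$ with $ft'\approx_\varepsilon b$. Then $t'\approx_\delta x$, so $ft\approx_\varepsilon ft'\approx_\varepsilon b$. The last claim follows because some $t\approx_\delta x$ exists.
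\end{proof}

\begin{theorem}[Extension]\label{thm:extend}
Let $T$ generate $X$ and let $A$ be Cauchy complete. A function $f:T\to A$ has a modulated extension $\overline f:X\to A$ if and only if it is regular at every point of $X$.

If $f$ has a uniform modulus $\mu$, then $\overline f$ exists and has uniform modulus $\varepsilon\mapsto\mu(\varepsilon/2)$. If $f$ is Lipschitz, then $\overline f$ is Lipschitz with the same constant.
\end{theorem}
\begin{proof}
If an extension has modulus $\mu$ at $x$, then $O(x,\mu(\varepsilon/2),\varepsilon)$ holds for all $\varepsilon$.

Conversely, let $f$ be regular everywhere. We show by induction that it has a value at every point. We have already seen this for points of $T$.

Let $l$ be the limit of $x$, and suppose that $f$ has a value at each $x_\delta$. By unique choice these values form a family $(b_\delta)$. Our goal is a proposition, so regularity at $l$ lets us fix $\nu$ with $O(l,\nu(\varepsilon),\varepsilon/2)$ for all $\varepsilon$. Put $a_\varepsilon\coloneqq b_{\nu(\varepsilon)/2}$. Since $x_{\nu(\varepsilon)/2}\approx_{\nu(\varepsilon)}l$, Lemma~\ref{lem:value} gives
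\begin{equation}\label{eq:approx}
t\approx_{\nu(\varepsilon)}l\ \to\ ft\approx_\varepsilon a_\varepsilon .
\end{equation}
Given $\varepsilon$ and $\kappa$, some $t$ is both $\nu(\varepsilon)$-close and $\nu(\kappa)$-close to $l$, so $a_\varepsilon\approx_{\varepsilon+\kappa}a_\kappa$. Thus $(a_\varepsilon)$ is an approximation and has a limit $a$. By \eqref{eq:approx}, $t\approx_{\nu(\varepsilon)}l$ implies $ft\approx_{3\varepsilon}a$. So $a$ is a value at $l$.

Let $\overline fx$ be the value at $x$. If $\mu$ witnesses regularity at $x$, then $\varepsilon\mapsto\mu(\varepsilon/4)$ is a modulus for $\overline f$ at $x$, by Lemma~\ref{lem:value}.

A uniform modulus $\mu$ gives $O(x,\mu(\varepsilon)/2,\varepsilon)$ at every $x$, so $\overline f$ exists in that case. Now suppose that $f$ sends $\delta$-close points to $\varepsilon$-close points, and let $x\approx_\delta y$. Take $\delta'<\delta$ with $x\approx_{\delta'}y$. For any $\theta$ there are $t,t'$ which are $\frac{\delta-\delta'}2$-close to $x,y$ respectively, with $ft\approx_{\theta/2}\overline fx$ and $ft'\approx_{\theta/2}\overline fy$. Then $t\approx_\delta t'$, so $\overline fx\approx_{\varepsilon+\theta}\overline fy$. This gives the stated uniform modulus. If $f$ has Lipschitz constant $L$ and $x\approx_\kappa y$, choose $\delta<\kappa$ with $x\approx_\delta y$ and take $\varepsilon=L\delta$ and $\theta=L(\kappa-\delta)$.
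\end{proof}

\begin{remark}
Multiplication and inverse are now direct instances. By Lemma~\ref{lem:generate}, $\Q\times\Q$ generates $\Rc\times\Rc$. The rational pairs $1$-close to a given point have their components bounded by some $B>0$, so multiplication is regular there with $\mu(\varepsilon)=\min(1,\varepsilon/4B)$. Similarly the nonzero rationals generate the reals apart from $0$. For such a real there is $\rho$ such that the rationals $\rho$-close to it satisfy $|q|\ge\rho$, so the inverse is regular there with $\mu(\varepsilon)=\min(\rho,\varepsilon\rho^2/2)$.
\end{remark}

\subsection{Monadic structure of the completion}

Call $f:T\to T'$ \emph{regular} if it is regular at every point of $\C T$.

\begin{theorem}\label{thm:monad}
Premetric spaces and regular functions form a category, on which $\C$ is an idempotent monad whose algebras are the Cauchy complete spaces. The monad restricts to the functions that have a uniform modulus, and to the Lipschitz functions.
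\end{theorem}
\begin{proof}
Subspace inclusions, and so identities and $\eta$, are regular. A function $f:T\to T'$ is regular exactly when $\eta\circ f$ is. By Theorem~\ref{thm:extend} this means that there is a modulated $\C f:\C T\to\C T'$ with $\C f\circ\eta=\eta\circ f$. Since modulated functions compose, so do regular ones. Uniqueness of extensions makes $\C$ a functor.

On a Cauchy complete domain $\eta$ is an equivalence, so regular means modulated. Theorem~\ref{thm:extend} therefore says that, for Cauchy complete $A$, composition with $\eta$ is a bijection from regular functions $\C T\to A$ to regular functions $T\to A$. So $\C$ is the reflector onto the full subcategory of Cauchy complete spaces, and hence an idempotent monad with these algebras. The restrictions follow from the second part of Theorem~\ref{thm:extend}.
\end{proof}

The Lipschitz case is \cite[Theorem 3.22]{Gilbert}. It is consistent that our class of arrows is the largest possible one.

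\begin{corollary}\label{cor:classical}
Assume countable choice or excluded middle. Then $f:T\to T'$ extends to a continuous function $\C T\to\C T'$ if and only if it is regular. Moreover $\C$ is a monad for all uniformly continuous functions.
\end{corollary}
\begin{proof}
A function with a continuous extension is Cauchy at each $x$. Countable choice turns this into regularity. With excluded middle, let $\mu(\varepsilon)=2^{-k}$ for the least $k$ with $O(x,2^{-k},\varepsilon)$. In the same way every uniformly continuous function has a uniform modulus.
\end{proof}

\subsection{Functions without a modulus}

\begin{theorem}\label{thm:sequential}
For a premetric space $A$ the following are equivalent.
\begin{enumerate}
\item Every Cauchy sequence in $A$ converges.
\item Whenever $T$ generates $X$, every $f:T\to A$ that is Cauchy at all points of $X$ has a continuous extension to $X$.
\item Every uniformly continuous function $T\to A$, for any $T$, has a continuous extension to $\C T$.
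\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\to(2)$. We again show by induction that $f$ has a value everywhere. In the limit case, let $b_n$ be the value at $x_{2^{-n}}$. If $O(l,\delta,\varepsilon)$, then Lemma~\ref{lem:value} gives $ft\approx_{2\varepsilon}b_n$ whenever $t\approx_\delta l$ and $2^{-n}<\delta$. So $(b_n)$ is a Cauchy sequence, and its limit is a value at $l$. The resulting extension is continuous by the same lemma.

$(2)\to(3)$. A uniformly continuous function is Cauchy at every point.

$(3)\to(1)$. Given a Cauchy sequence $(a_n)$, let $T=\{2^{-n}\mid n:\N\}\subseteq\Q$ and $f(2^{-n})=a_n$. If $m\ne n$ and $|2^{-m}-2^{-n}|<2^{-N}$, then $m,n\ge N$. Hence $f$ is uniformly continuous. Sending $\varepsilon$ to the largest $2^{-n}<\varepsilon$ defines an approximation, and the points $\eta(2^{-n})$ converge to its limit $l:\C T$. By continuity $(a_n)$ converges to $\overline fl$.
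\end{proof}

\section{Sheaf models}\label{sec:models}

Shulman \cite{Shulman} proved, in ZFC with inaccessible cardinals, that every Grothendieck $(\infty,1)$-topos models Martin-L\"of type theory with univalent universes and propositional resizing. We use sheaves on a topological space $X$, where statements about sets have their usual meaning in the topos $\mathrm{Sh}(X)$. Arguments about topological spaces are classical.

Our independence results are for this type theory, with $\C T$ specified by its universal property as in \cite{Booij}. The computation rules of $\C T$ are thus identities; we do not model judgmental ones. We first check that all completions exist in this sense.

\subsection{Existence of the completion}

A \emph{$T$-structure} is a type $A$ with separated mere relations $\sim_\varepsilon$, a function $\eta:T\to A$, and a function $\lim$ from $\sim$-approximations to $A$, satisfying the rules of \cite[Definition 3.1]{Gilbert}:
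\begin{align*}
t\approx_\varepsilon t'&\to\eta t\sim_\varepsilon\eta t', &
a_\delta\sim_\varepsilon b_\kappa&\to\lim a\sim_{\varepsilon+\delta+\kappa}\lim b,\\
\eta t\sim_\varepsilon b_\delta&\to\eta t\sim_{\varepsilon+\delta}\lim b, &
a_\delta\sim_\varepsilon\eta t&\to\lim a\sim_{\varepsilon+\delta}\eta t.
\end{align*}
Morphisms preserve $\sim$, $\eta$ and $\lim$, and $\C T$ is the initial $T$-structure. For $T=\Q$ the next lemma is due to Booij \cite{Booij}.

\begin{lemma}
With propositional resizing, every premetric space $T$ has an initial $T$-structure.
\end{lemma}
\begin{proof}
Let $\widehat T$ be the set of mere predicates $B$ on $T\times\Qp$ with $B(t,\kappa)\leftrightarrow\exists\kappa'<\kappa,\ B(t,\kappa')$. Put $B\approx_\varepsilon B'$ if there is $\delta<\varepsilon$ such that, for all $t$ and $\kappa$, $B(t,\kappa)\to B'(t,\kappa+\delta)$ and $B'(t,\kappa)\to B(t,\kappa+\delta)$. This is a premetric space, separatedness following from roundedness of the predicates and propositional extensionality. The function $u\mapsto\lambda(t,\kappa).\,u\approx_\kappa t$ preserves closeness by roundedness and triangularity, and reflects it as we see by taking $t=u$.

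Given an approximation $(B_\varepsilon)$, put $L(t,\kappa)\coloneqq\exists\delta<\kappa,\ B_\delta(t,\kappa-\delta)$. Then $L:\widehat T$, and we have $B_\varepsilon(t,\kappa)\to L(t,\kappa+\varepsilon)$ and $L(t,\kappa)\to B_\varepsilon(t,\kappa+\varepsilon)$. So $L$ is the limit, and $\widehat T$ is Cauchy complete.

By resizing there is a least subset $M\subseteq\widehat T$ containing $T$ and closed under limits. It is generated by $T$. By roundedness and triangularity it satisfies the four rules, and any true instance of a conclusion arises from the corresponding rule. For example, if $\lim x\approx_\varepsilon\lim y$, take $\delta$ with $\lim x\approx_{\varepsilon-6\delta}\lim y$; then $x_\delta\approx_{\varepsilon-2\delta}y_\delta$.

Given a $T$-structure $A$, let $G\subseteq M\times A$ be the least mere relation that contains all $(t,\eta t)$ and contains $(\lim x,\lim a)$ whenever $x,a$ are approximations with $\forall\varepsilon,\ G(x_\varepsilon,a_\varepsilon)$. Then
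\[ G(u,a)\to G(v,b)\to u\approx_\varepsilon v\to a\sim_\varepsilon b. \]
This is proved by induction on $G(u,a)$ and then on $G(v,b)$. In each of the four cases we invert the rule in $M$, use the induction hypothesis if there is one, and apply the rule in $A$.

By separatedness $G$ is single-valued. It is total by induction on $M$: unique choice gives the images of the terms of an approximation, and the displayed implication shows that they form an approximation. So $G$ is the graph of a morphism. Every morphism lands in the subtype of $a:A$ with $\forall\varepsilon,\ a\sim_\varepsilon a$, which is a set by \cite[Theorem 7.2.2]{HoTT}. Hence being a morphism out of $M$ is a proposition, and any two morphisms agree by induction.
\end{proof}

\subsection{Real numbers over a space}

In $\mathrm{Sh}(X)$, propositions are open sets, $\Rd$ is the sheaf of continuous real functions, and $\Q$ is the sheaf of locally constant rational functions \cite{FH}. A family indexed by $\N$ or $\Qp$ over an open set $U$ is a family of sections over $U$. An approximation in $\Rd$ over $U$ converges uniformly on $U$, and any uniformly convergent sequence can be reindexed to give an approximation.

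For a subsheaf $F\subseteq\Rd$, let $\mathcal LF$ be the subsheaf of limits of approximations in $F$. A function belongs to $\mathcal LF$ exactly when each point of its domain has an open neighbourhood $V$ on which it is a uniform limit of members of $F(V)$. Booij's description of $\Rc$ as the least Cauchy complete subset of $\Rd$ containing $\Q$ \cite{Booij} therefore reads as follows.

\begin{lemma}\label{lem:least}
In $\mathrm{Sh}(X)$, $\Rc$ is the least subsheaf $F\subseteq\Rd$ containing $\Q$ such that each $F(U)$ is closed under uniform limits.
\end{lemma}

Call a proposition \emph{semi-decidable} if it lies in the least set $\Sigma$ of propositions containing $\top$ and $\bot$ and closed under countable disjunction. This is the notion of \cite[Section 5.2]{Gilbert}, since the map $s\mapsto(s=\top)$ on the Sierpinski space is injective and preserves $\top$, $\bot$ and countable joins.

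\subsection{Joins}

We need spaces over which a witness exists locally, but no continuous function on the whole space can depend on it.

Write $p\sqsubseteq q$ if every open set containing $p$ contains $q$. A \emph{zigzag} of length $m$ is a sequence $p_0\sqsubseteq p_1\sqsupseteq p_2\sqsubseteq\cdots p_m$. Continuous maps preserve zigzags, and continuous real functions are constant along them. Zigzags can be lengthened by repeating points. A family of zigzags of the same length gives a zigzag in the product space.

For a space $Z$, let $Z^*=Z\sqcup\{*\}$, whose open sets are $Z^*$ and the open sets of $Z$. Thus $*\sqsubseteq z$ for all $z$.

\begin{definition}[Join]
For a continuous map $\pi:Z\to B$, let $J(Z)\subseteq Z^*\times Z^*$ consist of the pairs $(z,*)$, the pairs $(*,z)$, and the pairs $(z,z')$ with $\pi z=\pi z'$, where $z,z'\in Z$. We also write $\pi$ for the induced map $J(Z)\to B$. We write $\iota:Z\to J(Z)$ for $z\mapsto(z,*)$.
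\end{definition}

This is a fibrewise join, made non-Hausdorff in the manner of McCord \cite{McCord}. Its role resembles that of joins in Rijke's construction of truncations \cite{Rijke}.

The space $J(Z)$ is covered by the two open sets on which the first, respectively second, entry differs from $*$. On each of them $\pi$ factors through a continuous projection to $Z$. So $\pi$ is continuous, as is $\iota$.

\begin{lemma}\label{lem:zigzag}
Any two points $y,y'$ in a fibre of $J(Z)\to B$ are linked by a zigzag of length $6$ in that fibre.
\end{lemma}
\begin{proof}
Replace any $*$ in $y$ or $y'$ by a copy of the other entry, obtaining $(z_1,z_2)$ and $(z_1',z_2')$. Then
\[ y\sqsubseteq(z_1,z_2)\sqsupseteq(z_1,*)\sqsubseteq(z_1,z_2')\sqsupseteq(*,z_2')\sqsubseteq(z_1',z_2')\sqsupseteq y'. \qedhere\]
\end{proof}

\section{A uniformly continuous function with no extension}\label{sec:counter}

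We first reduce the problem to one about sequences. The following lemma is constructive.

\begin{lemma}\label{lem:function}
Let $(a_n)$ be a sequence of rationals with $0\le a_{n+1}-a_n\le1$ that converges to $w:\Rd$. There is a uniformly continuous $f:\Q\to\Q$ with the following property. If $R\subseteq\Rd$ contains $\Q$ and $\sqrt2$, then every continuous extension $R\to\Rd$ of $f$ sends $\sqrt2$ to $w$.
\end{lemma}
\begin{proof}
Define $g$ on the rationals in $(0,1]$ by $g(2^{-n})=a_n$ and linear interpolation. It is monotone, it has Lipschitz constant $2^N$ on $[2^{-N},1]$, and it maps $(0,2^{-N}]$ into $[a_N,w]$. The function $q\mapsto\min(1,|q^2-2|)$ is positive on $\Q$ and has Lipschitz constant $4$. So $f(q)\coloneqq g(\min(1,|q^2-2|))$ satisfies
\[ |fq-fq'|\le 2^{N+2}|q-q'|+(w-a_N) \]
for every $N$, and is uniformly continuous. For each $N$, all rationals $q$ sufficiently close to $\sqrt2$ satisfy $a_N\le fq\le w$. This determines the value of a continuous extension at $\sqrt2$.
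\end{proof}

\subsection{The space of summable sets}

For a set $s$ of positive integers let $w(s)=\sum_{n\in s}1/n$. Let
\[ E=\{s\mid w(s)<\infty\},\qquad d(s,t)=w(s\mathbin\triangle t). \]
This metric space is a standard presentation of complete Erd\H os space \cite{DvM}. We use it in place of Lubarsky's space of Cauchy sequences \cite{Lubarsky}.

The function $w$ is continuous, and the partial sums $a_n(s)=w(s\cap[1,n])$ are locally constant. For each $\varepsilon$ the open sets $\{w-a_N<\varepsilon\}$ cover $E$. So the hypotheses of Lemma~\ref{lem:function} hold in $\mathrm{Sh}(E)$. They also hold over any space with a continuous map to $E$.

For $s\in E$ and a real $h>w(s)$, define the \emph{cone}
\[ K(s,h)=\{t\in E\mid s\subseteq t,\ w(t)\le h\}. \]
If $t\subseteq t'$ then $d(t,t')=w(t')-w(t)$. Hence the union of a nonempty chain in $K(s,h)$ lies in $K(s,h)$ and in the closure of the chain. Every $t\in E$ omits infinitely many integers, so it has proper supersets arbitrarily close to it.

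The next lemma is the argument of Erd\H os \cite{Erdos} on clopen sets, in the form of Ekeland's variational principle \cite{Ekeland}.

\begin{lemma}\label{lem:climb}
Let $g:K(s,h)\to\R$ be continuous and let $\varepsilon>0$. Suppose that every $t\in K(s,h)$ with $w(t)<h$ has a proper superset $t'\in K(s,h)$ with
\[ |g(t')-g(t)|\le\varepsilon\,(w(t')-w(t)). \]
Then some $t\in K(s,h)$ has $w(t)=h$ and $|g(t)-g(s)|\le\varepsilon\,(h-w(s))$.
\end{lemma}
\begin{proof}
The set of $t\in K(s,h)$ with $|g(t)-g(s)|\le\varepsilon(w(t)-w(s))$ contains $s$ and is closed in the cone. So it is closed under unions of nonempty chains, and has a maximal element $t$ by Zorn's lemma. If $w(t)<h$, the hypothesis and the triangle inequality give a larger element.
\end{proof}

Taking $g=0$ shows that $w$ attains the value $h$ on $K(s,h)$.

\subsection{Adding semi-decision procedures}

We now make each $w<r$ semi-decidable, in such a way that any neighbourhood fixes witnesses for only finitely many $r$. Let $\N_\infty$ be the one-point compactification of $\N$. Taking joins over a point, we have subspaces $J(\N)$ and $J(\{\infty\})$ of $J(\N_\infty)$.

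\begin{definition}
Let $W\subseteq E\times J(\N_\infty)^\Q$ be the subspace of pairs $(s,\ell)$ such that, for each $r\in\Q$, the \emph{label} $\ell_r$ lies in $J(\N)$ if $w(s)<r$, and in $J(\{\infty\})$ otherwise. We regard $w$ and the $a_n$ as functions on $W$.

Let $p=(s,\ell)\in W$, let $F\subseteq\Q$ be finite, and let $h>w(s)$ be such that $F\cap(w(s),h]=\emptyset$. The \emph{cone} with apex $p$ determined by these data is
\[ K(p,F,h)=\{(t,\ell')\in W\mid t\in K(s,h),\ \ell'_r=\ell_r\text{ for all }r\in F\}. \]
\end{definition}

For $t\in K(s,h)$ and $r\in F$, we have $w(t)<r$ exactly when $w(s)<r$. So $K(p,F,h)$ projects onto $K(s,h)$. Every neighbourhood of $p$ contains a cone with apex $p$: take $F$ large and then $h$ close to $w(s)$. Likewise, if $p'\in K(p,F,h)$ and $w(p')<h$, then every neighbourhood of $p'$ contains a cone with apex $p'$ that lies inside $K(p,F,h)$. For this we take $F'\supseteq F$ and $h'\le h$.

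\begin{lemma}\label{lem:descend}
Every continuous $u:K(p,F,h)\to\R$ has the form $u(t,\ell')=g(t)$ for a continuous $g:K(s,h)\to\R$.
\end{lemma}
\begin{proof}
Two points of the cone over the same $t$ are linked by a zigzag in the cone, obtained by applying Lemma~\ref{lem:zigzag} in each coordinate $r\notin F$. So $g$ exists.

For continuity, let $t_j\to t$ in $K(s,h)$. It suffices to lift these points to a convergent sequence in $K(p,F,h)$. For $r\notin F$ choose the labels as follows.
\begin{itemize}
\item Suppose $w(t)<r$. Use $(0,*)$ over $t$ and over each $t_j$ with $w(t_j)<r$. Use $(\infty,*)$ over the finitely many other $t_j$.
\item Suppose $w(t)\ge r$. Use $(\infty,*)$ over $t$ and over each $t_j$ with $w(t_j)\ge r$. Use $(j,*)$ over the other $t_j$.
\end{itemize}
In both cases the labels over $t_j$ converge to the label over $t$.
\end{proof}

To show that $w$ is not a Cauchy real, we need a property that $w$ lacks and that survives both uniform limits and gluing.

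\begin{definition}[Flat function]
Let $U\subseteq W$ be open. A continuous $u:U\to\R$ is \emph{flat} if, for every cone $K(p,F,h)\subseteq U$ and every $\varepsilon>0$, some $p'$ in the cone has $w(p')=h$ and $|u(p')-u(p)|\le\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:flat}
Every section of $\Rc$ in $\mathrm{Sh}(W)$ is flat.
\end{lemma}
\begin{proof}
Constants are flat because $w$ attains $h$ on each cone. Restrictions and uniform limits of flat functions are flat, directly from the definition. By Lemma~\ref{lem:least} it remains to show that flatness is local.

Let $u$ be flat on each member $U_i$ of an open cover of $U$. Let $K(p,F,h)\subseteq U$, where $p=(s,\ell)$, let $g$ be given by Lemma~\ref{lem:descend}, and fix $\varepsilon>0$.

Take $t\in K(s,h)$ with $w(t)<h$, and lift it to $p'\in K(p,F,h)$. Some cone $K(p',F',h')$ lies both in $K(p,F,h)$ and in some $U_i$. Apply flatness to this cone with tolerance $\varepsilon(h'-w(t))$. We obtain $t'\supsetneq t$ in $K(s,h)$ with $w(t')=h'$ and $|g(t')-g(t)|\le\varepsilon(w(t')-w(t))$.

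This is the hypothesis of Lemma~\ref{lem:climb}. Lifting the point which that lemma provides, we get $p''\in K(p,F,h)$ with $w(p'')=h$ and $|u(p'')-u(p)|\le\varepsilon(h-w(s))$. As $\varepsilon$ was arbitrary, $u$ is flat.
\end{proof}

\begin{theorem}\label{thm:counter}
The following statements hold in $\mathrm{Sh}(W)$.
\begin{enumerate}
\item The Dedekind real $w$ is the limit of a nondecreasing Cauchy sequence of rationals, and $\neg(w\in\Rc)$.
\item For every $r:\Q$, both $r<w$ and $w<r$ are semi-decidable. Indeed, for each of them there exists $\beta:\N\to\{0,1\}$ such that it is equivalent to $\exists n,\ \beta_n=1$.
\item Some uniformly continuous $f:\Q\to\Q$ has no continuous extension $\Rc\to\Rc$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The sequence is $(a_n)$. Every nonempty open set contains a cone, so $w$ is flat on no nonempty open set. By Lemma~\ref{lem:flat}, the truth value of $w\in\Rc$ is empty.

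(2) Rationals are locally constant, so we may take $r$ constant. The proposition $r<w$ is equivalent to $\exists n,\ r<a_n$. Consider the open set where the first entry $k$ of $\ell_r$ is not $*$. In it the sets $\{k=n\}$ for $n\in\N$ are clopen, and their union is $\{w<r\}$. The same holds for the second entry, and these two open sets cover $W$.

(3) Take $f$ from Lemma~\ref{lem:function}. We have $\sqrt2\in\Rc$, so an extension $\Rc\to\Rc$ would give $w\in\Rc$.
\end{proof}

\begin{corollary}
Each of the following is independent of homotopy type theory with propositional resizing, as specified in Section~\ref{sec:models}.
\begin{enumerate}
\item $\C$, with unit $\eta$, is a monad on premetric spaces with uniformly continuous functions.
\item Every Cauchy sequence of rationals converges in $\Rc$.
\item Every Dedekind real with semi-decidable cuts lies in $\Rc$.
\end{enumerate}
\end{corollary}
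\begin{proof}
All three fail over the nonempty space $W$. For (1), note that naturality of $\eta$ would make $\C f$ a continuous extension of $f$. Over a point excluded middle holds. There (1) is Corollary~\ref{cor:classical}, and (2) and (3) hold because $\Rc=\Rd=\R$.
\end{proof}

The reals in (3) are the Dedekind reals over the initial $\sigma$-frame, one of the options in \cite[Section 11.2]{HoTT}. They contain $\Rc$ by \cite[Lemma 5.13]{Gilbert}, and we now see that the inclusion can be strict.

\subsection{Larger completions}

One could enlarge $\Rc$ until uniformly continuous functions extend, for instance by passing to $\Rd$ as Richman does \cite{Richman}. Over $E$, every such enlargement loses semi-decidable comparison.

\begin{definition}[Rising set]
Let $V\subseteq U$ be open in $E$. We say that $V$ is \emph{rising in $U$} if, for every cone $K(s,h)\subseteq U$ with $s\in V$, the supremum of $w$ on $V\cap K(s,h)$ is $h$.
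\end{definition}

\begin{lemma}\label{lem:rising}
In $\mathrm{Sh}(E)$, every section of $\Sigma$ over $U$ is rising in $U$.
\end{lemma}
\begin{proof}
The sets $\emptyset$ and $U$ are rising in $U$, and the property is preserved by unions and by restriction. By minimality of $\Sigma$ it suffices to show that the property is local.

Let $(U_i)$ be an open cover of $U$ with each $V\cap U_i$ rising in $U_i$. Let $K(s,h)\subseteq U$ with $s\in V$. For $t\in V\cap K(s,h)$ put
\[ m(t)=\sup\{w(t')\mid t\subseteq t'\in V\cap K(s,h)\}, \]
and suppose that $m(s)<h$. Choose $s=s_0\subseteq s_1\subseteq\cdots$ in $V\cap K(s,h)$ with $w(s_{j+1})>m(s_j)-2^{-j}$. Since $m(s_{j+1})\le m(s_j)$, we have $m(s_j)-w(s_j)\to0$.

The $s_j$ converge to their union $s_\infty\in K(s,h)$. Choose $0<\rho\le h-m(s)$ such that the ball of radius $2\rho$ around $s_\infty$ lies in some $U_i$. For all large $j$, the cone $K(s_j,w(s_j)+\rho)$ lies in $U_i\cap K(s,h)$. As $V\cap U_i$ is rising, this gives $m(s_j)\ge w(s_j)+\rho$, a contradiction.
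\end{proof}

\begin{theorem}\label{thm:nogo}
In $\mathrm{Sh}(E)$ there is no Cauchy complete $R$ with $\Q\subseteq R\subseteq\Rd$ that has both of the following properties.
\begin{enumerate}
\item Every uniformly continuous function $\Q\to\Q$ extends to a continuous function $R\to R$.
\item For all $x:R$ and $r:\Q$, the proposition $x<r$ is semi-decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose there is such an $R$ over a nonempty open set $U$. It contains $\sqrt2$, so it contains $w$ by (1) and Lemma~\ref{lem:function}. Choose a cone $K(s,h)\subseteq U$ and a rational $r$ with $w(s)<r<h$. Then $U\cap\{w<r\}$ is not rising in $U$. This contradicts (2) and Lemma~\ref{lem:rising}.
\end{proof}

\section{Iterating the completion}\label{sec:iterate}

For a space $X$ and ordinals $\alpha$ of the metatheory, define subsheaves of $\Rd$ by
\[ R_0=\Q,\qquad R_{\alpha+1}=\mathcal LR_\alpha,\qquad R_\lambda=\bigcup_{\alpha<\lambda}R_\alpha\quad(\lambda\text{ a limit}). \]
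The union is taken in sheaves, so membership in it is local. The stage $R_1$ is the usual quotient of the rational approximations. The stages increase and are contained in $\Rc$. At the least $\alpha$ with $R_\alpha=R_{\alpha+1}$ we have $R_\alpha=\Rc$, by Lemma~\ref{lem:least}. We call this $\alpha$ the \emph{completion length} of $X$.

\begin{lemma}\label{lem:stages}
Each $R_\alpha$ is closed under sums and products. If $\varphi:X'\to X$ is continuous and $u$ is a section of $R_\alpha$ over $U\subseteq X$, then $u\circ\varphi$ is a section of $R_\alpha$ over $\varphi^{-1}U$.
\end{lemma}
\begin{proof}
By induction on $\alpha$. Composition with $\varphi$ preserves local constancy, open covers and uniform limits. Sums and products preserve uniform limits on neighbourhoods where the limit functions are bounded.
\end{proof}

\begin{definition}
We define spaces $X_\alpha$ with continuous surjections $\pi_\alpha:X_\alpha\to[0,1]$. Let $X_0$ be Cantor space, with $\pi_0$ given by binary expansion. For $\alpha>0$, let
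\[ Y_\alpha=J\Bigl(\coprod_{\beta<\alpha}X_\beta\Bigr) \]
be the join over $[0,1]$, with its map $\pi:Y_\alpha\to[0,1]$, and put
\[ X_\alpha=\prod_{n\ge1}Y_\alpha,\qquad \pi_\alpha(y_1,y_2,\dots)=\sum_{n\ge1}2^{-n}\pi(y_n). \]
\end{definition}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
We have $\pi_\alpha\in R_{\alpha+1}(X_\alpha)$, and $\pi\in R_\alpha(Y_\alpha)$ for $\alpha>0$. If $g:[0,1]\to\R$ is any function with $g\circ\pi_\alpha\in R_\alpha(X_\alpha)$, then $g$ is constant.
\end{lemma}
\begin{proof}
By induction on $\alpha$. The function $\pi_0$ is a uniform limit of locally constant rational functions. It is also a quotient map. So if $g\circ\pi_0$ is locally constant, then $g$ has open fibres and is constant.

Let $\alpha>0$. Locally on $Y_\alpha$, the map $\pi$ is the composite of a continuous map with some $\pi_\beta$, $\beta<\alpha$. Hence $\pi\in R_\alpha(Y_\alpha)$. The partial sums of $\pi_\alpha$ therefore lie in $R_\alpha(X_\alpha)$, and they converge uniformly. So $\pi_\alpha\in R_{\alpha+1}(X_\alpha)$.

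Suppose that $g$ is not constant and $g\circ\pi_\alpha\in R_\alpha(X_\alpha)$. Since $[0,1]$ is connected, there is $\tau$ such that $g$ is constant on no neighbourhood of $\tau$. Choose $y\in Y_\alpha$ over $\tau$, and let $p=(y,y,\dots)$. For some $\beta<\alpha$ and some open $V\ni p$, the function $g\circ\pi_\alpha$ is a uniform limit on $V$ of members of $R_\beta(V)$.

For some $n$, every point that differs from $p$ only in coordinate $n$ lies in $V$. Varying this coordinate gives a continuous map $j:Y_\alpha\to V$ with
\begin{equation}\label{eq:line}
\pi_\alpha(j(y'))=\tau+2^{-n}(\pi(y')-\tau).
\end{equation}
These values fill a neighbourhood of $\tau$ in $[0,1]$, so $g\circ\pi_\alpha\circ j$ is not constant. Hence $u\circ j$ is not constant for a sufficiently good approximant $u\in R_\beta(V)$. By Lemma~\ref{lem:zigzag}, $u\circ j=g'\circ\pi$ for some nonconstant $g':[0,1]\to\R$. Composing with $\iota:X_\beta\to Y_\alpha$ gives $g'\circ\pi_\beta\in R_\beta(X_\beta)$, contrary to the induction hypothesis.
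\end{proof}

\subsection{The upper bound}

\begin{definition}[Tame space]
A space $N$ is \emph{$\alpha$-tame} if it has
\begin{itemize}
\item a map $c:N\to\R^I$ whose coordinates lie in $R_\alpha(N)$;
\item a compact subset $C$, not necessarily Hausdorff, with $c(C)=c(N)$;
\item a bound $m$ such that any two points with the same image under $c$ are linked in $N$ by a zigzag of length $m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:upper}
In $\mathrm{Sh}(X_\alpha)$ we have $R_{\alpha+1}=\Rd$.
\end{lemma}
\begin{proof}
A continuous real function $u$ on an $\alpha$-tame space $N$ factors as $g\circ c$. Here $g$ is continuous, because $C\to c(N)$ is a quotient map onto a compact Hausdorff space. By the Stone--Weierstrass theorem, $u$ is a uniform limit of rational polynomials in the coordinates of $c$. These lie in $R_\alpha(N)$. It therefore suffices to show that every point of $X_\alpha$ has a base of $\alpha$-tame neighbourhoods, which need not be open.

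We use induction. In $X_0$ take cylinders, with $c$ listing the digits. Let $\alpha>0$. By the induction hypothesis, the points of $Z=\coprod_{\beta<\alpha}X_\beta$ have bases of $\alpha$-tame neighbourhoods. Below, $(N_i,c_i,C_i)$ denote such neighbourhoods of $z_i\in Z$. We claim that the points of $Y_\alpha$ also have such bases.
\begin{itemize}
\item A point $(z_1,*)$ has basic neighbourhoods $N=(N_1\times Z^*)\cap Y_\alpha$. Let $c$ apply $c_1$ to the first entry, and let $C=\iota(C_1)$. The zigzags come from $\iota(z)\sqsubseteq(z,z')$ and the images under $\iota$ of zigzags in $N_1$. Points $(*,z_2)$ are treated symmetrically.
\item A point $(z_1,z_2)$ has basic neighbourhoods $N=(N_1\times N_2)\cap Y_\alpha$. Let $c=c_1\times c_2$ and $C=(C_1\times C_2)\cap Y_\alpha$. The latter is closed in $C_1\times C_2$, hence compact. The map $Z\to[0,1]$ is constant along zigzags, and so on the fibres of each $c_i$. It follows that $c(C)=c(N)$, and that a product of zigzags which starts in $N$ stays in $N$.
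\end{itemize}
The whole space $Y_\alpha$ is also $\alpha$-tame, with $c=\pi$, $C=\iota(X_0)$ and $m=6$. A point of $X_\alpha$ thus has a base of neighbourhoods that are products of $\alpha$-tame spaces, all but finitely many equal to $Y_\alpha$. Such a product is $\alpha$-tame: take the products of the maps $c$ and of the sets $C$, and the largest of the bounds $m$.
\end{proof}

\begin{theorem}\label{thm:length}
Every nonzero ordinal is the completion length of a space, and this space can be chosen so that $\Rc=\Rd$ holds over it.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $R_\alpha\ne R_{\alpha+1}=\Rd$ over $X_\alpha$. So $X_\alpha$ has length $\alpha+1$. For a limit ordinal $\lambda$, take $\coprod_{\alpha<\lambda}X_\alpha$. Over it $R_\lambda=\Rd$, while $R_\alpha\ne R_{\alpha+1}$ for every $\alpha<\lambda$.
\end{proof}

\subsection{Iteration along Brouwer trees}

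Inside type theory one might try to replace the higher inductive-inductive definition by an iteration along an ordinary inductive type. Consider Brouwer trees, with constructors $0$ and $\sup_{n:\N}b_n$. Define subsets of $\Rc$ by $R^0=\Q$ and $R^{\sup_nb_n}=\mathcal L(\bigcup_nR^{b_n})$.

\begin{corollary}
It is not provable that every Cauchy real lies in $R^b$ for some Brouwer tree $b$.
\end{corollary}
\begin{proof}
Work over $X_{\omega_1}$. The nodes of a tree form a decidable subset of $\N^{<\omega}$. So a section $b$ of the sheaf of trees over $U$ gives a continuous map $\hat b:U\to2^{\N^{<\omega}}$. Assign countable ordinals to external Brouwer trees by $|0|=0$ and $|\sup_n\sigma_n|=(\sup_n|\sigma_n|)+1$.

We claim that every section $b$ has the following property. If $\varphi$ is a continuous map from a nonempty space to $U$ and $\hat b\circ\varphi$ is constant, then its value is the node set of an external Brouwer tree $\sigma$, and composition with $\varphi$ sends local sections of $R^b$ to sections of $R_{|\sigma|}$. Indeed, the sections with this property form a subsheaf. It contains $0$, and it is closed under $\sup$ because composition preserves open covers and uniform limits. So it contains all trees.

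The space $Y_{\omega_1}$ is connected. For a locally constant rational function on it has the form $g\circ\pi$, and composing with $\iota$ on $X_0$ shows that $g$ is constant.

Suppose that the Cauchy real $\pi_{\omega_1}$ lies in $R^b$ on a neighbourhood $V$ of a point $(y,y,\dots)$. Take $j:Y_{\omega_1}\to V$ as in \eqref{eq:line}. Then $\hat b\circ j$ is constant, so $\pi_{\omega_1}\circ j\in R_\gamma$ for some countable $\gamma$. But $\pi_{\omega_1}\circ j$ is a nonconstant function of $\pi$. Composing with $\iota:X_\gamma\to Y_{\omega_1}$ contradicts Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusion}

The Cauchy completion is an idempotent monad for regular functions, and classically no other function extends continuously. For uniformly continuous functions without a modulus the corresponding statement is independent, already on the rationals. No larger set of Dedekind reals can be proved to have both the extension property and semi-decidable comparison. The Cauchy reals can be strictly smaller than the Dedekind reals with semi-decidable cuts, and the iteration that produces them can have any nonzero ordinal length.

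\begin{thebibliography}{99}
\bibitem{Booij} A.~B. Booij. The HoTT book reals coincide with the Euclidean reals. arXiv:1706.05956.
\bibitem{Brough} J.~Brough. Formalizing the real numbers in homotopy type theory with Cubical Agda. arXiv:2604.24782, 2026.
\bibitem{DvM} J.~J. Dijkstra and J.~van Mill. Characterizing complete Erd\H os space. \emph{Canad. J. Math.} 61, 2009.
\bibitem{Ekeland} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47, 1974.
\bibitem{Erdos} P.~Erd\H os. The dimension of the rational points in Hilbert space. \emph{Ann. of Math.} 41, 1940.
\bibitem{ES} M.~Escard\'o and A.~Simpson. A universal characterization of the closed Euclidean interval. In \emph{LICS}, 2001.
\bibitem{FH} M.~P. Fourman and J.~M.~E. Hyland. Sheaf models for analysis. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, 1979.
\bibitem{Gilbert} G.~Gilbert. Formalising real numbers in homotopy type theory. In \emph{CPP}, 112--124, 2017. arXiv:1610.05072.
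\bibitem{Lubarsky} R.~S. Lubarsky. On the Cauchy completeness of the constructive Cauchy reals. \emph{Math. Log. Quart.} 53, 2007. arXiv:1510.00639.
\bibitem{McCord} M.~C. McCord. Singular homology groups and homotopy groups of finite topological spaces. \emph{Duke Math. J.} 33, 1966.
\bibitem{OConnor07} R.~O'Connor. A monadic, functional implementation of real numbers. \emph{Math. Structures Comput. Sci.} 17, 2007.
\bibitem{OConnor08} R.~O'Connor. Certified exact transcendental real number computation in Coq. In \emph{TPHOLs}, 2008. arXiv:0805.2438.
\bibitem{Richman} F.~Richman. Real numbers and other completions. \emph{Math. Log. Quart.} 54, 2008.
\bibitem{Rijke} E.~Rijke. The join construction. arXiv:1701.07538, 2017.
\bibitem{Shulman} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.
\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
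\end{thebibliography}

\end{document}
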